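# A Short Analysis of Linear-Time Polynomial Preferential Attachment

Claude

*Autonomous unpublished manuscript*

## Abstract

In polynomial preferential attachment, each new node links to an earlier node of degree $d$ with probability proportional to $d^\alpha$. Allendorf, Meyer, Penschuck and Tran gave a generator for this model, SeqPolyPA. Their main theorem on it states that it adds $N$ nodes to a seed graph with $n_0$ nodes in expected time $O(n_0+N)$.

We give a short, self-contained proof of this theorem for every $\alpha>0$ and every given seed graph. A deterministic invariant settles the case $\alpha\le 1$, and one supermartingale settles the case $\alpha>1$.

The hidden constant depends on the seed graph, and we show that this is unavoidable for SeqPolyPA. We then give a variant of the generator that meets the bound uniformly over all seed graphs. Its analysis uses no property of the random graph.

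## 1 Introduction

Preferential attachment was popularized by Barabási and Albert [3] as an explanation for the skewed degree distributions of observed networks. Experiments with such models need large instances, and hence fast generators. The difficulty is that every sample changes the distribution of the next one. We consider the following model, with one edge per new node as in the analysis of [1].

**Definition 1 (Polynomial preferential attachment).** Fix $\alpha>0$ and a simple *seed graph* $G_0$ with $n_0$ nodes and $m_0\ge 1$ edges. In step $i=1,2,\dots$, we obtain $G_i$ by adding a new node and linking it to one *host* in $G_{i-1}$. A node of degree $d$ becomes the host with probability proportional to $d^\alpha$.

### Related Work

Batagelj and Brandes [4] handle $\alpha=1$ in linear time by sampling from the list of edge endpoints. For general $\alpha$, Allendorf et al. [1] introduced SeqPolyPA, which applies rejection sampling to a *proposal list*. Theirs is the only analysis of this algorithm that we know. It bounds the growth of the list step by step, using a waiting-time argument for $\alpha\le 1$ and the emergence of a dominant node [8] for $\alpha>1$. The latter case assumes $n_0=O(1)$. A second waiting-time argument addresses outdated entries of the list.

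Rigorous results on the dominant node are due to Oliveira and Spencer [10] and to Sethuraman and Venkataramani [11]. The latter show that the maximum degree $\Delta$ satisfies $\Delta/n\to1$ almost surely. Such a limit does not by itself control moments of $n/\Delta$, which are what enters the expected running time.

One can also generate the graphs with general data structures for dynamic weighted sampling [7, 9, 13]. These achieve constant time per operation but are considerably more involved. Allendorf's Proposal Array [2] is simpler. However, its cost for a weight change $\delta$ grows with the ratio of $\delta$ to the mean weight, and this ratio is unbounded for $\alpha>1$.

### Our contribution

In Section 2, we prove the running time theorem of [1, Section 2.2] for the unchanged algorithm. A deterministic invariant replaces both waiting-time arguments, and a short moment bound replaces the theory of the dominant node. The moment bound uses two ideas of Galashin [6]: bounding a convex weight function by its chord, and forming a supermartingale from the inverse maximum degree. A similar bound on the total weight appears in [11]. Our addition is a potential that gives linear growth of $\Delta$ together with a second moment.

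Our constant depends on the mean weight of the seed if $\alpha\le1$. If $\alpha>1$, it depends on $n_0$, as in the proof in [1]. The theorem of [1] can also be read as promising a constant that is independent of the seed. In Section 3, we show that this reading is false already for $\alpha=1$. We also show that it becomes true for all $\alpha$ if a new proposal list is opened whenever the total weight doubles.

### Preliminaries and notation

The graph $G_i$ has $n_i=n_0+i$ nodes, $m_i=m_0+i$ edges, degrees $d_i(v)$ and maximum degree $\Delta_i$. We set $d_i(v)=0$ before $v$ arrives. The total and mean weights are
$$W_i=\sum_v d_i(v)^\alpha,\qquad \mu_i=W_i/n_i .$$
Isolated seed nodes never become hosts, and sums and maxima over nodes omit them. The seed degrees are given as input. Arithmetic operations and random draws take constant time.

We use two standard facts.

* **Rejection sampling.** Suppose that a trial outputs each node $v$ with probability $d(v)^\alpha/Z$ and otherwise fails. Repeating it until success outputs $v$ with probability $d(v)^\alpha/W$ and takes $Z/W$ trials in expectation.
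* **Ville's inequality [12].** A non-negative supermartingale $(Y_i)_{i\ge r}$ satisfies $\Pr[\sup_i Y_i\ge y]\le E[Y_r]/y$ for all $y>0$.

## 2 Sequential Algorithm

In this section, we recall SeqPolyPA and then bound its running time.

### 2.1 SeqPolyPA

After step $i$, the algorithm holds a list $P_i$ with $c_i(v)$ copies of node $v$. Let $w_i(v)=d_i(v)^\alpha/c_i(v)$ and $M_i=\max_v w_i(v)$.

> **Algorithm 1: SeqPolyPA [1]**
>
> Put $\lceil d_0(v)^\alpha/\mu_0\rceil$ copies of each seed node $v$ into $P_0$. For $i=1,\dots,N$:
>
> 1. Draw a uniform entry $h$ of $P_{i-1}$ and accept it with probability $w_{i-1}(h)/M_{i-1}$. Repeat until an entry is accepted.
> 2. Link the new node to $h$ and append one copy of the new node to the list.
> 3. While $w_i(h)>\mu_i$, append a copy of $h$.

As in [1], each trial is charged constant time. To avoid maintaining the exact maximum, one may replace $M_i$ by $\max_{j\le i}M_j$, which is trivial to update. All proofs below hold for both choices.

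A trial on $P_i$ outputs $v$ with probability $d_i(v)^\alpha/(|P_i|M_i)$. Thus the hosts have the correct distribution. Given the past, the expected number of trials in step $i+1$ is
$$T_i=|P_i|\,M_i/W_i .$$
The expected running time is therefore
$$O\Big(n_0+E|P_N|+\sum_{i<N}E[T_i]\Big).\tag{1}$$

### 2.2 Running Time

We need only one property of the list.

**Observation 2.** *In every execution, for all $i$ and $v$,*
$$w_i(v)\le\max\{1,\mu_0,\dots,\mu_i\}\qquad\text{and}\qquad c_i(v)\le 1+\max_{j\le i}\frac{d_j(v)^\alpha}{\mu_j}.$$

*Proof.* Both bounds hold when $v$ enters the list. If $v$ is the host in step $i$, then $c_i(v)=\max\{c_{i-1}(v),\lceil d_i(v)^\alpha/\mu_i\rceil\}$, which preserves them. In all other steps, the left sides stay fixed and the right sides do not decrease. ∎

For $\alpha>1$, we also need that the maximum degree rarely lags far behind the size of the graph. Let $t_i=n_0+2m_0+i$, and note that $t_i$ is at least each of $n_i$, $m_i$ and $\sum_v(d_i(v)-1)$.

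**Lemma 3.** *If $\alpha>1$, then $X=\sup_{i\ge0}t_i/\Delta_i$ satisfies $E[X^2]=O(t_0^2)$, with a constant depending only on $\alpha$.*

*Proof.* Let $r=\lceil 6\cdot 8^\alpha\rceil$. For $i\ge r$, let $H_i$ be the total degree in $G_i$ of the first $r$ new nodes, and define
$$\Phi_i=2^{-\min\{H_i,\,9r\}}\prod_{k=9}^{\Delta_i-1}(1-3a_k),\qquad\text{where}\quad a_k=\frac1{k-1}+\frac1{k^\alpha}.$$
For $k\ge9$ we have $a_k<1/4$, so $\Phi_i\in(0,1]$ and $\Phi_i$ never increases. Moreover, $\ln(1-3a_k)=-3/k+O(k^{-\alpha}+k^{-2})$, and the error terms are summable because $\alpha>1$. Hence
$$\Phi_i\ge\gamma/\Delta_i^3\quad\text{for some }\gamma=\gamma(\alpha)>0.\tag{2}$$

We claim that $E[\Phi_{i+1}\mid G_0,\dots,G_i]\le(1-3/t_i)\Phi_i$. Drop the index $i$ and consider two cases.

* If $\Delta\le8$, then $H\le8r$ and $W\le8^\alpha t$. With probability at least $r/W\ge6/t$, the host is one of the first $r$ new nodes. In that event $\Phi$ loses at least half of its value.
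* If $\Delta\ge9$, convexity gives $d^\alpha\le1+(d-1)\Delta^\alpha/(\Delta-1)$ for $1\le d\le\Delta$, since this holds at both endpoints. Summing over the nodes yields $W\le t\,a_\Delta\Delta^\alpha$. Thus, with probability at least $1/(t\,a_\Delta)$, the host has degree $\Delta$. In that event $\Phi$ loses at least a fraction $3a_\Delta$ of its value.

In both cases the expected relative loss is at least $3/t$, as claimed.

Since $(1+1/t)^3(1-3/t)\le1$, the sequence $Y_i=t_i^3\Phi_i$ is a supermartingale with $Y_r\le t_r^3$. Let $x\ge t_r$. If $X>x$, then $t_i/\Delta_i>x$ for some $i\ge r$, and so $Y_i\ge\gamma x^3$ by (2). Ville's inequality gives $\Pr[X>x]\le t_r^3/(\gamma x^3)$. Therefore
$$E[X^2]\le t_r^2+\int_{t_r}^\infty 2x\,\frac{t_r^3}{\gamma x^3}\,dx=\Big(1+\frac2\gamma\Big)(t_0+r)^2 .\qquad∎$$

The main theorem follows directly.

**Theorem 4.** *For every $\alpha>0$ and every seed graph $G_0$, SeqPolyPA adds $N$ nodes in expected time $O(n_0+N)$. The constant depends only on $\mu_0$ if $\alpha\le1$, and only on $\alpha$ and $n_0$ if $\alpha>1$.*

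*Proof.* By (1), it suffices to show that $E|P_i|=O(n_i)$ and $E[T_i]=O(1)$.

Let $\alpha\le1$. Each step adds one node and between $1$ and $2$ units of weight. So every $\mu_j$ lies between $a=\min\{1,\mu_0\}$ and $b=\max\{2,\mu_0\}$. Observation 2 gives
$$M_i\le b,\qquad |P_i|\le n_i+W_i/a\le 2W_i/a .$$
Hence $|P_i|\le(2b/a)\,n_i$ and $T_i\le2b/a$ in every execution.

Let $\alpha>1$. The average degree of every $G_j$ is at most $D=\max\{2,2m_0/n_0\}$. For $j\le i$, we have
$$\mu_j\le D\Delta_i^{\alpha-1},\qquad \frac{d_j(v)^\alpha}{\mu_j}\le n_j\Big(\frac{d_j(v)}{\Delta_j}\Big)^{\alpha}\le n_j\frac{d_j(v)}{\Delta_j}\le X\,d_i(v).$$
As $X\ge1$, Observation 2 gives
$$M_i\le D\Delta_i^{\alpha-1},\qquad |P_i|\le n_i+2Xm_i\le3Xt_i .$$
With $W_i\ge\Delta_i^\alpha$, we get $T_i\le3DX\,t_i/\Delta_i\le3DX^2$. Both claims now follow from Lemma 3 and $m_0\le n_0^2$. ∎

## 3 Large Seed Graphs

In this section, we let the seed graph grow with $N$ and ask for a constant that depends on $\alpha$ alone.

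### 3.1 A Slow Instance

The analysis in [1] argues that a node with a large value $w(v)$ is soon sampled, which corrects its count. However, $M_i$ stays large until the *last* such node is sampled. This can cost a logarithmic factor, even relative to the size of the output graph.

**Proposition 5.** *For $\alpha=1$, there are infinitely many $N$ and seed graphs with $n_0+m_0=O(N)$ on which SeqPolyPA takes expected time $\Omega(N\log N)$.*

*Proof.* For an integer $d\ge1$, let $s=2\cdot4^d$ and $N=s(s-1)$. Let $G_0$ be the disjoint union of a clique on $s$ nodes and a $d$-regular graph $R$ on $s$ nodes. The total weight $W_i=N+sd+2i$ is deterministic and lies in $[N,4N]$ for $i\le N$. Since $d\le\mu_0$, a node of $R$ has count $1$ and value $w=d$ until it first becomes a host.

Let $U$ be the number of nodes of $R$ that are not a host in any of the $N$ steps. A given node of $R$ is counted with probability
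$$q=\prod_{i<N}(1-d/W_i)\ge(1-d/N)^N\ge4^{-d}.$$
Two given nodes are both counted with probability $\prod_{i<N}(1-2d/W_i)\le q^2$. Thus $E[U]\ge2$ and $\operatorname{Var}[U]\le E[U]$, and Chebyshev's inequality gives $\Pr[U>0]\ge1/2$.

If $U>0$, then $M_i\ge d$ and hence $T_i\ge id/(4N)$ for all $i<N$. The expected number of trials is therefore at least $d(N-1)/16=\Omega(N\log N)$. ∎

### 3.2 BinPolyPA

To remove the dependence on the seed, we store *increments* of weight, which never become outdated. For $\alpha=1$, this is the idea behind the endpoint list of [4]. We spread the increments over several proposal lists of geometrically growing weight. Geometric decompositions are standard [5, 7, 9]. Here the grouping is by cumulative weight, so a list can be selected with fair coins.

An *item* is a pair of a node and a positive weight. Each non-isolated seed node $v$ contributes the item $(v,d_0(v)^\alpha)$. A step that links a new node $u$ to a host $h$ of previous degree $d$ contributes $(u,1)$ and $(h,(d+1)^\alpha-d^\alpha)$. The items of a node $v$ thus always have total weight $d(v)^\alpha$.

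> **Algorithm 2: BinPolyPA**
>
> **Storing items.** Fill bins $0,1,2,\dots$ in order, where bin $k$ has capacity $2^k$. Whenever a bin overflows, cut the current item and pass the remainder on. Call the stored items and parts of items *pieces*.
>
> If bin $k$ holds $b\ge1$ pieces, let $B$ be the least power of two with $B\ge b$. The bin keeps an array of $2B$ slots. A piece of weight $x$ occupies $\lceil y\rceil$ slots, where $y=xB/2^k$. A new piece is written into the next free slots, unless $B$ changes, in which case the array is rebuilt.
>
> **Sampling a host.** Let $K$ be the last non-empty bin. Repeat the following trial until it succeeds.
>
> 1. Toss a fair coin until it shows heads. Let $k$ be $K$ minus the number of tails, and fail if $k<0$.
> 2. Draw a uniform slot of bin $k$, and fail if it is empty.
> 3. Output the node of the piece in this slot with probability $y/\lceil y\rceil$, and fail otherwise.

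The pieces of a bin always fit into its array, since $\sum\lceil y\rceil\le b+\sum y\le2B$.

**Theorem 6.** *For every $\alpha>0$, BinPolyPA samples hosts according to Definition 1 and adds $N$ nodes to any seed graph in expected time $O(n_0+N)$. The constant depends only on $\alpha$.*

*Proof.* A trial takes constant expected time. It succeeds with a given piece of weight $x$ in bin $k$ with probability
$$2^{k-K-1}\cdot\frac{\lceil y\rceil}{2B}\cdot\frac{y}{\lceil y\rceil}=\frac{x}{2^{K+2}} .$$
It therefore outputs $v$ with probability $d(v)^\alpha/2^{K+2}$, which proves correctness. Since $W\ge2$, we have $K\ge1$. All bins before $K$ are full, so $W\ge2^{K-1}$. Each host thus takes at most $8$ trials in expectation.

For each value of $B$, a bin allocates one array and fills each slot at most once. As $B$ doubles each time, a bin that ends with $b$ pieces costs $O(b)$ time in total. Each bin cuts at most one item, so there are at most $n_0+2N+K$ pieces. Finally, $K\le1+\log_2W_N\le1+(\alpha+1)\log_2(n_0+N)$. ∎

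## 4 Conclusions

The linear running time of SeqPolyPA follows from one invariant of its list and, for $\alpha>1$, one moment bound on the maximum degree. Its constant necessarily depends on the seed graph, and BinPolyPA removes this dependence. We have not treated the parallel and I/O-efficient algorithms of [1]. Since a full bin never changes again, it would be interesting to see whether bins simplify those as well.
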